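# Commutators and squares of conjugacy classes in arithmetic symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every large even $g$ we construct a real conjugacy class $C$ of $\mathrm{Sp}_{2g}(\mathbb Z[1/\nu])$ and determine $C^2$ away from the elements $A$ for which $A-I$ or $A+I$ has rank two. If $\nu$ is even, all other elements lie in $C^2$, and so are commutators. If $\nu$ is odd, and in particular over $\mathbb Z$, there is exactly one obstruction, an explicit $2$-adic condition inside the level two subgroup. Membership in $C^2$ therefore obeys a local-global principle. Over $\mathbb Z$, neither the rank two exception nor the parity of $g$ can be removed.

## 1. Introduction

Every element of a finite non-abelian simple group is a commutator. This was conjectured by Ore and proved by Liebeck, O'Brien, Shalev and Tiep [LOST]. Thompson's stronger conjecture asks for a conjugacy class whose square is the whole group. For groups of Lie type over fields with more than eight elements it is due to Ellers and Gordeev [EG]; the small fields are treated in the recent preprint [LWZ]. For compact $p$-adic groups see [AGKS].

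Much less is known for arithmetic groups. The general results express elements as products of several commutators or word values [DV, AM, Gv]. For single commutators in $\mathrm{Sp}_{2g}(\mathbb Z)$, Catanese, Corvaja and Zannier [CCZ] treat certain unipotent elements. Ghosh, Meiri and Sarnak [GMS] take up the problem of describing the commutators of an $S$-arithmetic group and of deciding whether finite quotients detect them. They show that this local-global principle holds for $\mathrm{SL}_2(\mathbb Z)$ and fails for some groups $\mathrm{SL}_2(\mathbb Z[1/p])$.

The goal of this paper is to address the Ore and Thompson problems for symplectic groups of large even genus $g$ over $R=\mathbb Z[1/\nu]$, $\nu\ge1$. Let $\omega$ be the symplectic form. The **support** of $A\in\mathrm{Sp}_{2g}(R)$ is the smaller of the ranks of $A-I$ and $A+I$. Write $a(A)$ for the upper left $g\times g$ block of $A$. When $2\nmid\nu$, we call $A$ **odd** if, for some $q=2^j\geq2$,

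$$
A\text{ is scalar mod }q,\qquad \omega(Ax,x)\equiv0 \bmod 2q\ \text{ for all }x,\qquad \det a(A)\not\equiv1 \bmod 2q. \tag{1}
$$

When $2\mid\nu$, no element is odd.

**Theorem 1.1.** *For every sufficiently large even $g$ there is a matrix in $\mathrm{Sp}_{2g}(\mathbb Z)$ with the following property. For every $R=\mathbb Z[1/\nu]$, its conjugacy class $C$ in $\mathrm{Sp}_{2g}(R)$ satisfies $C=C^{-1}$, and an element of support different from $2$ lies in $C^2$ if and only if it is not odd.*

All elements of $C^2=C^{-1}C$ are commutators. So in $\mathrm{Sp}_{2g}(\mathbb Z[1/2])$ every element of support $\ne2$ is a commutator. In $\mathrm{Sp}_{2g}(\mathbb Z)$ the same holds for every such element that is not odd, for instance whenever $A\not\equiv I \bmod 2$. We know of no earlier result of this kind for these groups.

We use Gauss decompositions with prescribed diagonal, a method introduced over fields by Sourour [So] and Ellers–Gordeev [EG]. Over $R$ two difficulties appear. An element may be close to $I$ at some primes and close to $-I$ at others, and the last diagonal block cannot be prescribed.

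Section 2 sets up Gauss decompositions. Section 3 constructs the blocks of the class $C$ and explains the obstruction (1). In Section 4 we prescribe all diagonal blocks but one, and use quadratic forms to make the last one linear. In Section 5 this last block is absorbed into a larger prescribed one. Section 6 proves the theorem and deduces the local-global principle (Corollary 6.1). Section 7 shows that the hypotheses are needed. An appendix states the arithmetic results that we quote.

We finish with the limits of these results. The lower bound on $g$ is not made explicit. We do not classify the commutators of support two, and we do not decide whether odd elements are commutators of elements outside $C$.

## 2. Gauss decompositions

By a prime we mean a prime not dividing $\nu$, unless stated otherwise. A modulus is $0$ or a positive integer prime to $\nu$, and congruence modulo $0$ is equality. A family of vectors is **primitive** if it is a basis of a direct summand.

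The genus of a unimodular symplectic lattice is half its rank. If the genus is at least $j$, any $j$ vectors lie in a unimodular sublattice of genus $j$. This follows by induction, since a primitive vector lies in a hyperbolic plane.

Split a standard symplectic basis as
$$R^{2g}=V_1\oplus\dots\oplus V_s\oplus L_0\oplus V_s'\oplus\dots\oplus V_1',$$
where $V=\bigoplus V_i$ and $V'=\bigoplus V_i'$ are dual isotropic summands and $L_0=(V+V')^\perp$. Let $U^+$ and $U^-$ be the groups of upper and lower block unitriangular symplectic matrices. The block diagonal symplectic matrices form $\prod\mathrm{GL}(V_i)\times\mathrm{Sp}(L_0)$.

**Definition 2.1.** An element of $\mathrm{Sp}_{2g}(R)$ **has diagonal** $(\ell_1,\dots,\ell_s;B)$ if it is conjugate to an element of $U^-\cdot(\ell_1,\dots,\ell_s,B)\cdot U^+$. We omit $B$ when $L_0=0$. We use the same language for block triangular factorizations in $\mathrm{GL}_n(R)$.

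**Lemma 2.2.**

1. *Let $s=1$. If the block $\ell:V\to V$ of $A$ is invertible over $R$, then $A\in U^-(\ell,B)U^+$ for some $B$. If $x$ and $Ax$ lie in $L_0$, then $Bx=Ax$.*
2. *An entry of a diagonal may be replaced by any diagonal of that entry. Conversely, adjacent entries $\ell_i,\ell_{i+1}$ may be merged into one entry of the form*
$$\begin{pmatrix}1&0\\Q&1\end{pmatrix}\begin{pmatrix}\ell_i&0\\0&\ell_{i+1}\end{pmatrix}\begin{pmatrix}1&P\\0&1\end{pmatrix}.$$
3. *The entries $\ell_i$ may be permuted.*

*Proof.* Part 1 is block elimination; the factors are symplectic because the factorization is unique. Part 2 holds because a Levi subgroup normalizes both unipotent radicals. For part 3, merge two adjacent entries into $u^-du^+$. This is conjugate to $u^+d\,(d^{-1}u^-d)$, which is a Gauss decomposition for the reverse order. ∎

For $T\in\mathrm{GL}_g(R)$ put $\widehat T=\mathrm{diag}(T,{}^tT^{-1})$. Call $T=\bigoplus T_i$ **separated** if, over every algebraically closed field that is an $R$-algebra, distinct blocks have no common eigenvalue and no two eigenvalues of $T$, equal or not, have product $1$.

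**Lemma 2.3.** *If $L_0=0$ and $T$ is separated, every element of $\widehat TU^{\pm}=U^\pm\widehat T$ is conjugate to $\widehat T$.*

*Proof.* The maps $Y\mapsto T_iY-YT_j$, $i\neq j$, have unit determinant. So we can conjugate away the off-diagonal blocks in $\mathrm{GL}_g(R)$, one block diagonal at a time. The map $S\mapsto TS\,{}^tT-S$ also has unit determinant. It commutes with transposition, so it is bijective on symmetric matrices, and this removes the remaining factor. The lower triangular case is the same. ∎

Let $\mathcal Q(T)$ be the set of products $X^{-1}Y$ with $X,Y$ conjugate to $T$ in the general linear group over $R$.

**Corollary 2.4.** *If $T=\bigoplus T_i$ is separated and $A$ has diagonal $(\ell_i)$ with $\ell_i\in\mathcal Q(T_i)$, then $A\in C^{-1}C$, where $C$ is the class of $\widehat T$.*

*Proof.* A conjugate of $A$ is $(u^-\widehat X^{-1})(\widehat Yu^+)$, with $X,Y$ blockwise conjugate to $T$. Apply Lemma 2.3. ∎

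## 3. The conjugacy class

### 3.1. A family of polynomials

Write $p^*(x)=x^{\deg p}p(1/x)$. Starting from $\chi_0=1$, and with $2a_i=\deg\chi_i$, define
$$p_i=x^{a_i+1}+(x-1)(x+1)^2\chi_i,\qquad \chi_{i+1}=-(x+1)^2\chi_i\,p_i\,p_i^*.$$
By induction $\chi_i$ is monic and $\chi_i^*=\chi_i$. So $p_i$ is monic and $p_i(0)=-1$. Put $n_i=\deg p_i$. We have $p_0=x^3+x^2-1$ and $n_1=11$.

**Lemma 3.1.** *Over any field, the polynomials $p_0,p_0^*,p_1,p_1^*,\dots$ are pairwise coprime.*

*Proof.* We have $p_i+p_i^*=x^{a_i+1}(x+1)$, while $p_i(0)$ and $p_i(-1)$ are $\pm1$. Moreover $p_i$ and $p_i^*$ are powers of $x$ modulo $\chi_i$, which is divisible by all the earlier polynomials. ∎

Hence $\bigoplus T_i$ is separated whenever the characteristic polynomial of each $T_i$ is a power of $p_i(x^2)$.

### 3.2. The blocks

Let $p$ be one of the $p_i$. Let $J$ be a $d\times d$ matrix equal to $I_d$ or to the unipotent Jordan block $J_d$. Let $S(J)$ be the block companion matrix of $(p(x)+1)I_d-J$, with identity blocks above the diagonal. Thus $S(J)=S(I_d)(J\oplus I)$. Put
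$$T(p,J)=\begin{pmatrix}0&S(J)\oplus S(J)\\ I&0\end{pmatrix},$$
a matrix of size $4d\deg p$ whose characteristic polynomial is a power of $p(x^2)$. We also use the $6\times6$ matrix $T_*=\left(\begin{smallmatrix}0&S_*\\I&0\end{smallmatrix}\right)$, where $S_*$ is the companion matrix of $p_0$.

Each of these matrices $T$ is conjugate over $\mathbb Z$ to its transpose. Indeed, $p(x^2)I_d-(J-I_d)$ is equivalent over $\mathbb Z[x]$ to a diagonal matrix. Hence so is $xI-T$, and therefore $xI-T$ is equivalent to $xI-{}^tT$.

A **sign** is a pair $(m,\varepsilon)$ consisting of a modulus $m$ and an integer $\varepsilon$ with $\varepsilon^2\equiv1\bmod m$. For each sign choose $\eta\in\mathrm{SL}_2(\mathbb Z)$ with $\eta\equiv\varepsilon I\bmod m$, and put

$$
D=\eta^{-1}\oplus\eta\in\mathrm{SL}_4(\mathbb Z),\qquad E=\begin{pmatrix}D&0\\mD&D\end{pmatrix}\in\mathrm{SL}_8(\mathbb Z). \tag{2}
$$

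Both are congruent to $\varepsilon I$ modulo $m$.

**Lemma 3.2.** *Fix a sign.*

1. *Let $r$ be the size of $T(p,J)$. There is a splitting $R^r=R^d\oplus R^{r-d}$ such that $D^{\oplus r/4}(J^{-1}J'\oplus I)\in\mathcal Q(T(p,J))$ for every $J'$ conjugate to $J$.*
2. *The set $\mathcal Q(T_*)$ contains a matrix congruent to $\varepsilon I$ modulo $m$.*

*Proof.* 1. Put $T=T(p,J)$. The matrix $\eta\otimes I$ commutes with $S(J)\oplus S(J)$. Conjugating $T$ by $I\oplus(\eta\otimes I)$ gives $X=T\,((\eta\oplus\eta^{-1})\otimes I)$. Replacing one copy of $S(J)$ by the conjugate matrix $S(J')$ gives another conjugate, $Y=T\,(J^{-1}J'\oplus I)$, for a suitable coordinate summand $R^d$. After reordering the basis, $X^{-1}Y$ is as stated.

2. Let $h=I_3\oplus\varepsilon I_3$. Modulo $m$ we have $hT_*h^{-1}=\varepsilon T_*$ and $\det h=\varepsilon$. This settles the case $m=0$. For $m>0$ it is enough to find $z\in(\mathbb Z/m)[T_*]$ of determinant $\varepsilon$, since $hz$ then lifts to $\mathrm{SL}_6(\mathbb Z)$.

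Modulo an odd prime power, $\varepsilon=\pm1$, and $\det T_*=-1$. At $2$, the determinants of scalars give all squares of units, and $\det(1+2T_*)=-59\equiv5\bmod 8$. Together with $-1$, these generate $\mathbb Z_2^\times$. ∎

### 3.3. The obstruction at 2

Assume $2\nmid\nu$. The first two conditions in (1) are invariant under conjugation. Up to sign, they define Igusa's group $\Gamma(q,2q)$ [Ig].

**Lemma 3.3.** *Oddness is invariant under conjugation.*

*Proof.* Let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfy the first two conditions. Conjugation by $\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$, with $S$ symmetric, multiplies $\det a$ by
$$\det(1+Sca^{-1})\equiv1+\mathrm{tr}(Sca^{-1})\bmod q^2,$$
computed over $\mathbb Z_2$. The symmetric matrix $ca^{-1}$ is divisible by $q$, and its diagonal is divisible by $2q$. So the trace is divisible by $2q$. The same holds for the transposed unipotent matrices, and the two kinds generate $\mathrm{Sp}_{2g}(\mathbb Z_2)$. ∎

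**Proposition 3.4.** *If $T$ is separated and $C$ is the class of $\widehat T$, then no element of $C^{-1}C$ is odd.*

*Proof.* By Lemma 3.3 we may take $A=\widehat T^{-1}h\widehat Th^{-1}$. Suppose $A\equiv\varepsilon I\bmod q$, so that $h\widehat T\equiv\varepsilon\widehat Th$. The matrices $T$ and ${}^tT^{-1}$ have no common eigenvalue in characteristic $2$, so the off-diagonal blocks of $h$ are divisible by $q$. It follows that $a(A)\equiv T^{-1}a(h)\,T\,a(h)^{-1}\bmod q^2$. Thus $\det a(A)\equiv1\bmod 2q$. ∎

## 4. The symplectic situation: prescribing the diagonal

### 4.1. Splitting off a prescribed block

Let $M$ be a non-zero direct summand of a lattice $L$, and let $A:M\to L$ be linear. Either $A$ is a multiple of the inclusion, or

$$
A=\varepsilon+mN,\qquad m>0,\quad N\text{ non-scalar modulo every prime}. \tag{3}
$$

Here $m$ is the content of $A$ in the free module $\mathrm{Hom}(M,L)/R$. We call it the **scalar modulus** of $A$, and set it to $0$ if $A$ is scalar. The next lemma is a variant of an observation of Laffey and Reams [LR].

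**Lemma 4.1.** *If $\operatorname{rank}M\ge3$ and $N$ is as in (3), there is $v\in M$ with $(v,Nv)$ primitive. If all eigenspaces of $N$ over $\overline{\mathbb Q}$ have codimension at least $2$ in $M$, such $v$ are Zariski dense. They remain so if we prescribe for $v$ a class modulo $2$ that is not an eigenvector.*

*Proof.* Modulo each prime, some vector is not an eigenvector. Under the codimension hypothesis, apply Theorem A.1 to the locus $v\wedge Nv=0$.

Otherwise exactly one eigenspace is a hyperplane. It is then rational, so $N=\lambda+u\otimes\varphi$ with $\lambda\in R$ and $u,\varphi$ primitive. On the affine lattice $\varphi(v)=1$, of dimension at least $2$, we have $v\wedge Nv=v\wedge u$. This vanishes at no more than one point over any field, so Theorem A.1 applies again. ∎

**Proposition 4.2.** *Let $A\in\mathrm{Sp}_{2g}(R)$, let $g>8r+16$, and let $X$ be a set of three vectors. There is a sign $(m,\varepsilon)$ such that, for every $\ell\in\mathrm{GL}_r(R)$ with $\ell\equiv\varepsilon I\bmod m$, the element $A$ has a diagonal $(\ell;B)$. We may arrange that $X\cup AX\subset L_0$ and that $B$ agrees with $A$ on $X$.*

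*Proof.* Let $H_0$ be a unimodular sublattice of genus $6$ containing $X\cup AX$. We build unimodular sublattices $H_0\subset\dots\subset H_r$. Given $H_{i-1}$, put
$$M_i=H_{i-1}^\perp\cap A^{-1}H_{i-1}^\perp .$$
Let $m_i$ be the scalar modulus of $A:M_i\to H_{i-1}^\perp$, and let $\varepsilon_i$ be the corresponding scalar. Lemma 4.1 gives a primitive pair $(v_i,u_i)$ in $H_{i-1}^\perp$ with
$$Av_i=\varepsilon_iv_i+m_iu_i.$$
If $m_i=0$, take any primitive pair in $M_i$. Let $H_i$ be the sum of $H_{i-1}$ and a unimodular sublattice of genus $2$ of $H_{i-1}^\perp$ containing this pair.

The $M_i$ decrease, so $m_i\mid m_{i+1}$ and $\varepsilon_{i+1}\equiv\varepsilon_i\bmod m_i$. Put $m=m_r$ and $\varepsilon=\varepsilon_r$. The summand $M_r$ is the orthogonal complement of $8r+16<g$ vectors, so it contains $x,y$ with $\omega(x,y)=1$. Hence $\varepsilon^2\equiv\omega(Ax,Ay)=1\bmod m$, and we may take $\varepsilon\in\mathbb Z$. After adding a multiple of $v_i$ to $u_i$, we have $Av_i=\varepsilon v_i+m_iu_i$.

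The $v_i$ are pairwise orthogonal, and $(v_1,u_1,\dots,v_r,u_r)$ is primitive in the unimodular lattice $H_r\cap H_0^\perp$. So this lattice contains vectors $w_i$ with
$$\omega(v_j,w_i)=\delta_{ij},\qquad m_j\,\omega(u_j,w_i)=\ell_{ij}-\varepsilon\delta_{ij}.$$
Choose $r$ orthogonal hyperbolic pairs $(e_i,f_i)$ in $H_r^\perp$, and put
$$w_i'=w_i+e_i-\sum_{j<i}\omega(w_j,w_i)f_j.$$
The $w_i'$ are pairwise orthogonal, they are dual to the $v_j$, and $\omega(Av_j,w_i')=\ell_{ij}$. All $v_i$ and $w_i'$ are orthogonal to $H_0$. Now apply Lemma 2.2(1). ∎

### 4.2. The last block

**Lemma 4.3.** *Let $\Phi$ be a rational symmetric matrix of size $\rho\ge3$, and let $\Delta\in\mathbb Q^\times$. Suppose that $\det(\Phi+S)=\Delta$ has a symmetric solution $S_p$ over $\mathbb Z_p$ for every prime $p$. Then it has a symmetric solution over $R$, as close as we wish to finitely many of the $S_p$.*

*Proof.* Put $F_p=\Phi+S_p$. For $p\mid\nu$, let $F_p$ be any form of determinant $\Delta$. Almost all $F_p$ are unimodular. Since $\rho\geq3$, there are real forms of determinant $\Delta$ with either Hasse invariant. We choose the one for which the product formula holds.

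By Theorem A.2 there is a rational form $F$ equivalent to every $F_p$. Rescaling a basis vector, we get $\det F=\Delta$. Then $F_p={}^th_pFh_p$ with $\det h_p=\pm1$, and composing with a reflection makes $\det h_p=1$.

Take a finite set of primes outside which $F$ and $\Phi$ are integral. Strong approximation gives $h\in\mathrm{SL}_\rho(\mathbb Q)$ close to $h_p$ on this set and integral outside it. Put $S={}^thFh-\Phi$. ∎

**Lemma 4.4.** *Let $b\geq 3$, and let $B\in\mathrm{Sp}_{2b}(\mathbb C)$ have support at least $3$. On a generic Lagrangian $W$, the form $\omega(Bx,y)$ has rank at least $3$.*

*Proof.* Let the rank be maximal at $W$. The left kernel is $K=W\cap B^{-1}W$, and the right kernel is $BK$. Deform $W$ in the direction of a symmetric form $S$ on $W$. By maximality, the first variation of the form vanishes on $K\times BK$, which says
$$S(x,y)=S(Bx,By)\qquad(x,y\in K).$$
As $S$ is arbitrary, $Bx=\pm x$ for each $x\in K$. So $K$ lies in $\ker(B-1)$ or in $\ker(B+1)$. These spaces have codimension at least $3$, so they meet a generic Lagrangian in dimension at most $b-3$. ∎

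**Proposition 4.5.** *Let $b\geq8$ be even. Suppose that $B\in\mathrm{Sp}_{2b}(R)$ has support at least $3$ and is not odd. Then $B$ has a diagonal $(\beta)$ with $\beta\in\mathrm{SL}_b(R)$ and $\operatorname{rank}(\beta\pm I)\ge3$.*

*Proof.* **Choice of a Lagrangian.** Write $B=\varepsilon+mN$ as in (3). Then $\varepsilon^2\equiv1\bmod m$, and all eigenspaces of $N$ have codimension at least $3$. Choose $v$ with $(v,Nv)$ primitive. If $m$ is even and $\omega(Nx,x)$ takes an odd value, require also that $\omega(Nv,v)$ be odd.

Choose $v'$ with $\omega(v,v')=0$ and $\omega(Nv,v')=1$, and a Lagrangian summand $W$ containing $v$ and $v'$. By Lemma 4.1, the Lagrangians so obtained are Zariski dense. We may therefore assume the conclusion of Lemma 4.4.

In a symplectic basis beginning with a basis of $W$, write $B=\left(\begin{smallmatrix}a&*\\c&*\end{smallmatrix}\right)$. The matrix $c$ has content $m$ and rank $\rho\geq3$, and $\det a\equiv\varepsilon^b\equiv1\bmod m$. Conjugation by $\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$ replaces $a$ by $a+Sc$. So we must solve

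$$
\det(a+Sc)=1,\qquad S={}^tS. \tag{4}
$$

Choose $h,h'\in\mathrm{SL}_b(R)$ with ${}^th^{-1}ch'=c_1\oplus0$, where $c_1$ is non-singular of size $\rho$. The first $b$ columns of $B$ are independent and isotropic. Hence $hah'=\left(\begin{smallmatrix}a_1&0\\ *&a_4\end{smallmatrix}\right)$, with $\det a_4\neq0$ and $\Phi=a_1c_1^{-1}$ symmetric. Therefore

$$
\det(a+Sc)=\det a_4\,\det c_1\,\det(\Phi+S_1), \tag{5}
$$

where $S_1$ is the upper left $\rho\times\rho$ block of $hS\,{}^th$.

**Local solutions.** Fix a prime $p$. If $p\nmid m$, the analogue of (5) over $\mathbb F_p$ shows that some $a+Sc$ is invertible modulo $p$, and we replace $a$ by it. So in all cases we may assume that $a$ is invertible over $\mathbb Z_p$. The matrix $H=ca^{-1}$ is symmetric with content $m$, and

$$
\det(a+s\,\xi\,{}^t\xi\,c)=\det a\cdot(1+s\,{}^t\xi H\xi). \tag{6}
$$

By polarization, some value ${}^t\xi H\xi$ divides $2m$ in $\mathbb Z_p$. So (4) is solvable over $\mathbb Z_p$ whenever $\det a\in1+2m\mathbb Z_p$. This covers odd $p$, and $p=2$ with $m$ odd. It also covers $p=2$ with $m$ even and $\omega(Nx,x)$ always even, because $B$ is not odd.

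In the remaining case $\omega(Nv,v)$ is odd. For $\xi=av$, the value ${}^t\xi H\xi$ is $m$ times a $2$-adic unit, and (6) again gives a solution.

**The ranks of $\beta\pm I$.** Choose $x_1,x_2,x_3$ with the $cx_i$ independent, and complete the $cx_i$ to a rational basis by $y_1,\dots,y_{b-3}$. For either sign, the affine map
$$S\longmapsto\big({}^ty_j(a+Sc\pm I)x_i\big)_{i,j}$$
is onto the $3\times(b-3)$ matrices. So the locus where $a+Sc\pm I$ has rank at most $2$ has codimension at least $b-5\geq2$. By (6), our local solutions are smooth points of the hypersurface (4). At one prime, we may therefore move the solution off both loci.

Lemma 4.3 and (5) now give a solution over $R$ close to this one, the entries of $hS\,{}^th$ outside $S_1$ being free. Take $\beta=a+Sc$ and apply Lemma 2.2(1). ∎

## 5. The linear situation: absorbing a block

### 5.1. Products of unipotent elements

For a submodule $U\subset R^n$, consider the group
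$$\Gamma_U=\{\gamma\in\mathrm{SL}_n(R):(\gamma-1)R^n\subset U\}.$$
Its elements preserve $U$. The rearrangement of triangular factors in the next proof follows Dennis and Vaserstein [DV].

**Lemma 5.1.** *There is an absolute constant $k$ such that, if $\operatorname{rank}U\geq3$, every element of $\Gamma_U$ is a product of $k$ unipotent elements of $\Gamma_U$.*

*Proof.* Choose a basis with $U=\bigoplus d_iRe_i$ and $d_1\mid d_2\mid\cdots$. Put $q=d_3\neq0$. The full upper unitriangular group $K$ preserves $U$, so it normalizes $\Gamma_U$. Let $L$ be the lower unitriangular subgroup of $\Gamma_U$, and put
$$G_j=\Gamma_U\cap\mathrm{SL}_j(R),\qquad K_j=\{1+x\,{}^te_j\},\qquad L_j=\{1+d_je_j\,{}^tx\},$$
where $x$ runs over $R^{j-1}$. The groups $K_j$ and $L_j$ are normalized by $\mathrm{GL}_{j-1}(R)$.

For $j\geq3$ we claim that

$$
G_j\subset K_j\,G_{j-1}\,L_jK_jL_j. \tag{7}
$$

The last row of an element of $G_j$ has the form $(d_jy,\,1+d_j\alpha)$. Suppose $d_j\ne0$. Right multiplication by $L_j$ adds an arbitrary multiple of $1+d_j\alpha$ to each entry of $y$. Since $R$ has stable rank at most $2$, we can make $y$ primitive. Right multiplication by $K_j$ then makes the last entry $1$, and $L_j$ clears $y$.

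Whether or not $d_j=0$, we thus reach a matrix in $K_j\gamma'$ with $\gamma'\in\mathrm{SL}_{j-1}(R)$. All the factors used preserve $U$ and fix $e_1,\dots,e_{j-1}$ modulo $U$. So $\gamma'\in G_{j-1}$, which proves (7).

For $j=2$ we can make $y$ invertible modulo $q$, and the same steps work modulo $q$. They give $G_2\subset K_2\,G(q)\,L_2K_2L_2$, where $G(q)$ is the principal congruence subgroup of $\mathrm{SL}_2(R)$.

By induction and the normalization property, $\Gamma_U\subset K\,G(q)\,LKL$. Write an element as
$$k_1\gamma_0l_1k_2l_2=(k_1\gamma_0k_1^{-1})(k_1l_1k_1^{-1})(k_1k_2)\,l_2 .$$
The factor $k_1k_2$ lies in $\Gamma_U$ because the others do. Finally, Theorem A.3 writes $\gamma_0$ as a bounded product of unipotent elements of $\mathrm{SL}_3(R)$ congruent to $I$ modulo $q$. These belong to $\Gamma_U$. ∎

### 5.2. The exchange

Fix $k$ as in Lemma 5.1, a sign $(m,\varepsilon)$, and $D,E$ as in (2).

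**Proposition 5.2.** *Let $4\mid n$ and $F\in\mathrm{SL}_n(R)$. Suppose that $U=(F-\varepsilon)R^n+mR^n$ has rank at least $3$. Put $t=2n(n_2+\dots+n_{k+1})$. Then $E^{\oplus t}\oplus F$ has a diagonal*
$$(\ell_2,\dots,\ell_{k+1},\,D^{\oplus t},\,D^{\oplus n/4}),\qquad \ell_i\in\mathcal Q(T(p_i,J_{2n})).$$

*Proof.* Put $F_0=D^{\oplus n/4}$ and $\gamma=FF_0^{-1}$. Since $F_0\equiv\varepsilon I\bmod m$, we have $\gamma\in\Gamma_U$. Write $\gamma=\gamma_2\cdots\gamma_{k+1}$ with $\gamma_i\in\Gamma_U$ unipotent.

**One unipotent factor.** Choose a basis of $R^n$ in which $\gamma_i$ is upper unitriangular. Send this basis to the even-numbered basis vectors of $R^{2n}$ by a map $\iota$, and let $\pi$ be the coordinate projection back. The matrix
$$J'=J_{2n}\big(1+\iota(\gamma_i-1)\pi\big)$$
is unitriangular with all entries just above the diagonal equal to $1$. So it is conjugate to $J_{2n}$ over $R$.

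Let $W_i=R^{8nn_i}$, and regard $R^{2n}$ as the summand of $W_i$ given by Lemma 3.2(1). Then $\iota$ and $(\gamma_i-1)\pi$ define maps $y_i:R^n\to W_i$ and $z_i:W_i\to U$ such that
$$1+z_iy_i=\gamma_i,\qquad \ell_i:=D^{\oplus 2nn_i}(1+y_iz_i)\in\mathcal Q(T(p_i,J_{2n})).$$

**All factors together.** Identify $\bigoplus W_i$ with $R^{4t}$, and put $D'=D^{\oplus t}$. Let $y:R^n\to R^{4t}$ have components $y_i$, and put
$$z=(z_2,\ \gamma_2z_3,\ \dots,\ \gamma_2\cdots\gamma_kz_{k+1}):R^{4t}\to U.$$
The sum $1+zy$ telescopes to $\gamma$.

The first diagonal block of $1+yz$ is $1+y_2z_2$. Since $1-z_2(1+y_2z_2)^{-1}y_2=\gamma_2^{-1}$, its Schur complement is the analogous matrix for $\gamma_3,\dots,\gamma_{k+1}$. By induction,
$$1+yz=u^-\Big(\bigoplus(1+y_iz_i)\Big)u^+ .$$
Hence $D'(1+yz)$ has diagonal $(\ell_2,\dots,\ell_{k+1})$.

**The conjugation.** Reorder the basis so that $E^{\oplus t}$ becomes
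$$E'=\begin{pmatrix}1&0\\m&1\end{pmatrix}(D'\oplus D').$$
For $x=(x_0,x_1):R^{8t}\to R^n$, put $\zeta=Fx-xE'$. Conjugating $E'\oplus F$ by $\left(\begin{smallmatrix}1&0\\-xE'&1\end{smallmatrix}\right)$ gives $\left(\begin{smallmatrix}1&0\\ \zeta&1\end{smallmatrix}\right)(E'\oplus F)$. The first component of $\zeta$ is
$$(F-\varepsilon)x_0-x_0(D'-\varepsilon)-mx_1D'.$$
As $D'$ is invertible and congruent to $\varepsilon I$ modulo $m$, this can be any map into $U$. Choose $x$ so that $\zeta=(z,z')$ for some $z'$.

Now conjugate by $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$, where $Y=\binom y0$. We have $1+\zeta Y=\gamma$, so block elimination gives
$$\begin{pmatrix}1&Y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}=u^-\big((1+Y\zeta)\oplus\gamma^{-1}\big)u^+ .$$
Thus $E'\oplus F$ has diagonal $((1+Y\zeta)E',\,F_0)$. The first entry is conjugate to
$$E'(1+Y\zeta)=\begin{pmatrix}1&0\\m&1\end{pmatrix}\begin{pmatrix}D'(1+yz)&D'yz'\\0&D'\end{pmatrix},$$
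which has diagonal $(D'(1+yz),D')$. Lemma 2.2(2) completes the proof. ∎

## 6. The square of the class

*Proof of Theorem 1.1.* **The matrix.** Define absolute constants
$$\sigma=n_2+\dots+n_{k+1},\qquad\kappa=8(258\sigma+16),\qquad s=200\kappa,\qquad\Lambda=4n_1n_2\cdots n_{k+3+s}.$$
For large even $g$, put
$$b=\Lambda\left\lfloor\frac g{10\kappa\Lambda}\right\rfloor,\qquad n=129b,\qquad t=2n\sigma,$$
so that $8(t+16b)=\kappa b$. Choose block sizes as follows.

- Let $r_0\in6\mathbb Z$ and $r_1\in44\mathbb Z$ be positive and bounded independently of $g$, with $r_0+r_1\equiv g\bmod\Lambda$. This is possible because $g$ is even.
- Let $r_i=8nn_i$ for $2\le i\le k+1$, let $r_{k+2}=4t$, and let $r_{k+3}=n$. These sizes add up to $\kappa b+b$.
- Divide the rest of $g$ into $s$ positive multiples $r_{k+4},\dots,r_{k+3+s}$ of $\Lambda$, each at most $g/s+\Lambda$.

For large $g$, the sizes in the first and third groups are at most $b/10$.

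Put $T_0=T_*^{\oplus r_0/6}$, and put $T_i=T(p_i,J_{2n})$ for $2\le i\le k+1$. For every other $i$, let $T_i=T(p_i,I)$ have size $r_i$. By Lemma 3.1, $T=\bigoplus T_i$ is separated. It does not depend on $R$. Let $C$ be the class of $\widehat T$.

The matrix $\widehat T^{-1}$ is conjugate to $\widehat{{}^tT}$, and ${}^tT$ is conjugate to $T$. So $C=C^{-1}$. By Proposition 3.4, no element of $C^2$ is odd.

**Support at most one.** Here $A$ is $\pm I$ or $\pm$ a transvection. So $A$ has a diagonal with all entries equal to $\varepsilon I$, where $\varepsilon=\pm1$. Lemma 3.2 with $m=0$ and Corollary 2.4 give $A\in C^2$.

**Support at least three.** Assume that $A$ is not odd. Choose $X=\{x_1,x_2,x_3\}$ so that $A+I$ and $A-I$ each map $X$ to an independent set. If $2\nmid\nu$, impose two more conditions:

- $x_1$ is not an eigenvector modulo the least power of $2$ for which $A$ is non-scalar;
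- $\omega(Ax_2,x_2)$ has the least possible $2$-adic valuation.

These are non-empty $2$-adically open conditions, so they are compatible with the first requirement.

Apply Proposition 4.2 with $r=\kappa b\le g/10$. Let $(m,\varepsilon)$ be the resulting sign, and prescribe the block $E^{\oplus(t+16b)}$.

Next apply Proposition 4.2 to the successive symplectic entries, with sizes $r_0,r_1,r_{k+4},\dots,r_{k+3+s}$, keeping the same $X$. The remaining genus is always at least $b$, so its hypothesis holds. At each step, Lemma 3.2 applied to the sign of that step lets us prescribe a block $\ell_i\in\mathcal Q(T_i)$.

We are left with an entry $B\in\mathrm{Sp}_{2b}(R)$ that agrees with $A$ on $X$. In particular, its support is at least $3$.

Suppose that $B$ satisfied (1) for some $q$. By the choice of $x_1$ and $x_2$, the element $A$ would satisfy the first two conditions in (1). All prescribed blocks have determinant $1$, so $\det a(A)=\det a(B)$ in the adapted basis. Then $A$ would be odd by Lemma 3.3. Hence $B$ is not odd, and Proposition 4.5 replaces it by an entry $\beta\in\mathrm{SL}_b(R)$.

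**Absorption.** By Lemma 2.2, we may move $\beta$ next to $E^{\oplus(t+16b)}$ and merge the two entries into
$$M=\begin{pmatrix}1&0\\Q&1\end{pmatrix}\big(E^{\oplus(t+16b)}\oplus\beta\big)\begin{pmatrix}1&P\\0&1\end{pmatrix}.$$
Regard the first summand as $R^8\otimes R^{t+16b}$. Changes of basis in the second factor commute with $E^{\oplus(t+16b)}$. The map $P$ amounts to $8b$ vectors in $R^{t+16b}$, and $Q$ amounts to $8b$ linear forms.

Choose a basis whose first $8b$ members span a summand containing these vectors. Then change the other members so that the linear forms vanish on the last $t$. This shows that $M$ is conjugate to $E^{\oplus t}\oplus F$, where $F\in\mathrm{SL}_n(R)$ and the lower right block of $F^{-1}$ is $\beta^{-1}$.

If $m\ne0$, the module $U=(F-\varepsilon)R^n+mR^n$ has rank $n$. If $m=0$, then $\varepsilon=\pm1$ and
$$\operatorname{rank}U=\operatorname{rank}(F^{-1}-\varepsilon)\geq\operatorname{rank}(\beta^{-1}-\varepsilon)\geq3 .$$
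So Proposition 5.2 and Lemma 3.2(1) replace $M$ by entries in $\mathcal Q(T_2),\dots,\mathcal Q(T_{k+3})$. After a permutation of the entries, Corollary 2.4 gives $A\in C^2$. ∎

**Corollary 6.1.** *Let $g$ and $C$ be as in Theorem 1.1.*

1. *An element of support $\ne2$ lies in $C^2$ if and only if it lies in the image of $C^2$ in every congruence quotient.*
2. *For odd $q$, the group $\mathrm{Sp}_{2g}(\mathbb Z/q)$ is the square of the class of $\widehat T$. The same holds for $\mathrm{Sp}_{2g}(\mathbb Z_p)$ for every odd prime $p$.*

*Proof.* Condition (1) depends only on $A$ modulo $2q$, which gives part 1. For part 2, lift the element to a matrix $A\in\mathrm{Sp}_{2g}(\mathbb Z)$ for which $A-I$ has rank at least $3$ modulo $2$. The $p$-adic statement follows by compactness. ∎

## 7. Support two and odd genus

We show that the two restrictions in Theorem 1.1 are needed. The real estimate below is of Milnor–Wood type. We combine it with metaplectic reciprocity, in the spirit of Deligne [De].

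Identify $\mathbb R^{2g}$ with $\mathbb C^g$, so that $\omega(x,ix)=|x|^2$. For $X\in\mathrm{Sp}_{2g}(\mathbb R)$, put $\delta(X)=\det_{\mathbb C}(Xe_1,\dots,Xe_g)\neq0$. Let $\theta$ be the continuous argument of $\delta$ on the universal cover, with $\theta(1)=0$. A generator $z$ of the fundamental group satisfies $\theta(z\tilde X)=\theta(\tilde X)+2\pi$.

A transvection $\tau_t:x\mapsto x+t\,\omega(x,u)u$ has a canonical lift $\tilde\tau_t$. Write $u=u_1+iu_2$, with $u_1,u_2$ in the real span of the $Xe_j$. Expanding the determinant gives $\delta(\tau_tX)=\delta(X)(1+t\lambda)$, where $\operatorname{Im}\lambda=|u_2|^2$, and $\lambda=0$ if $u_2=0$. Hence

$$
\theta(\tilde\tau_t\tilde X)-\theta(\tilde X)\in[0,\pi)\ \text{ if }t\ge0,\qquad \in(-\pi,0]\ \text{ if }t\le0. \tag{8}
$$

Transvections generate the group. If $X$ is a product of $j$ of them, then $[\tilde X,\tilde Y^N]$ is a product of $2j$ canonical lifts. Therefore

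$$
\theta([\tilde X,\tilde Y^N])\ \text{ is bounded as }N\to\infty. \tag{9}
$$

**Proposition 7.1.**

1. *If $g$ is odd, then $-I$ is not a commutator in $\mathrm{Sp}_{2g}(\mathbb R)$.*
2. *Let $B=\left(\begin{smallmatrix}1-n^2&n\\-n&1\end{smallmatrix}\right)$, where $n$ is a power of $2$ that is large in terms of $g$. Then $A=B^2\oplus I_{2g-2}$ has support $2$ and is not odd, but it is not a commutator in $\mathrm{Sp}_{2g}(\mathbb Z)$.*

*Proof.* 1. Suppose $[X,Y]=-I$. Then $c=[\tilde X,\tilde Y]$ is central, and $\theta(c)\in\pi g+2\pi\mathbb Z$ is non-zero. So $\theta([\tilde X,\tilde Y^N])=\theta(c^N)=N\theta(c)$, contradicting (9).

2. The off-diagonal entries of $B^2$ are $\pm n(2-n^2)$, and $\det a(A)\equiv1\bmod 4n$. So $A$ is not odd.

The matrix $B^2$ has trace greater than $2$. Let $\tilde A=\exp(\log A)$ in the universal cover. Over $\mathbb R$, the matrix $B^2$ is conjugate to $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ for some $t$. Letting $t$ tend to $0$ shows that $\tilde A$ is the product of the canonical lifts of two transvections of opposite signs. By (8), multiplication by any conjugate of $\tilde A$ changes $\theta$ by less than $\pi$.

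Suppose $A=[X,Y]$ with $X,Y\in\mathrm{Sp}_{2g}(\mathbb Z)$, and write $[\tilde X,\tilde Y]=z^j\tilde A$. Then $[\tilde X,\tilde Y^N]$ is $z^{jN}$ times a product of $N$ conjugates of $\tilde A$. So (9) forces $j=0$.

Now pass to the double covers of Theorem A.4. Let $s$ be a continuous splitting of the $2$-adic cover over a compact open subgroup $K$. Consider the pairs $(X',Y')$ in $\mathrm{Sp}_{2g}(\mathbb Z_2)$ with $[X',Y']\in K$ and $[\tilde X',\tilde Y']\neq s([X',Y'])$. They form a compact set containing no commuting pair. So their commutators avoid a neighbourhood of $I$. For large $n$, we deduce that
$$[\tilde X,\tilde Y]=s(A)=s(B\oplus I)^2 .$$

By reciprocity, $[\tilde X,\tilde Y]$ is also the square of a lift of $B\oplus I$ in the real double cover. But $-B$ has trace greater than $2$, and a lift of $-I_2\oplus I$ has square $z$. So the square of a lift of $B\oplus I$ is $z\tilde A$. This contradicts $j=0$. ∎

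## Appendix A. Arithmetic results used

Besides strong approximation for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2g}$, we use the following results.

**Theorem A.1** (Ekedahl's sieve [Ek]). *Let $Y\subset\mathbb A^n_R$ be closed, with $Y_{\mathbb Q}$ of codimension at least $2$ and $Y(\mathbb F_p)\neq\mathbb F_p^n$ for every prime $p\nmid\nu$. The points of $\mathbb Z^n$ that avoid $Y$ modulo all these primes have positive density. This remains true after prescribing residues outside $Y$ at finitely many primes.*

**Theorem A.2** ([Se, Chapter IV, Proposition 7]). *Suppose given a quadratic form over every completion of $\mathbb Q$, all with the same rank and the same discriminant $\Delta\in\mathbb Q^\times$. If their Hasse invariants are almost all $1$ and have product $1$, they are the localizations of a rational form of discriminant $\Delta$.*

**Theorem A.3** (Carter–Keller–Paige [Mo, Corollary 3.13], with [BMS]). *There is an absolute constant $k_0$ with the following property. For all $R=\mathbb Z[1/\nu]$ and $q\ne0$, every element of $\mathrm{SL}_3(R)$ congruent to $I$ modulo $q$ is a product of $k_0$ conjugates of elementary matrices congruent to $I$ modulo $q$.*

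**Theorem A.4** ([We]; [MVW, Chapter 2], see also [Li, Theorem 2.3.3]). *The groups $\mathrm{Sp}_{2g}(\mathbb R)$ and $\mathrm{Sp}_{2g}(\mathbb Q_2)$ have metaplectic double covers, the first of which is connected. Their pullbacks to $\mathrm{Sp}_{2g}(\mathbb Z)$ are isomorphic central extensions. The $2$-adic cover splits over an open subgroup, and two of its elements commute whenever their images do.*

The isomorphism of the pullbacks follows because the adelic cover splits over $\mathrm{Sp}_{2g}(\mathbb Q)$ and over $\prod_{p\neq2}\mathrm{Sp}_{2g}(\mathbb Z_p)$.
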